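\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\emptystr}{\epsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\uh}{\mathbin{\upharpoonright}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Coders vs gamblers: the bases for computable randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a sequence compute an oracle and still defeat every gambler who consults that oracle? The oracles for which this happens are the bases for computable randomness. Hirschfeldt, Nies and Stephan showed that they include the $\Delta^0_2$ sets of non-DNC degree and exclude the sets of PA degree. We determine the class exactly: $A$ is a base if and only if no $A$-computable martingale succeeds on all sequences that are not Martin-L\"of random. Partial computable randomness has the same bases. In particular almost every set is a base, and so is every set that computes no Martin-L\"of random sequence. The proof treats half of the sequence as the coin tosses of a probabilistic gambler, who is made total and then averaged. We also describe the degrees of the witnesses, and characterize the bases when the gamblers are themselves probabilistic.
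\end{abstract}

\section{Introduction}

How much can a random sequence know about the person trying to predict it? By the Ku\v{c}era--G\'acs theorem every set of integers is computable from a Martin-L\"of random sequence, so randomness is no obstacle to carrying a message. Things change when the observer is told the message in advance. A sequence that computes a non-computable set $A$ lies in a null class defined from $A$, and we expect an observer with access to $A$ to notice. If some sequence computes $A$ and nevertheless looks random relative to $A$, then $A$ is called a \emph{base} for the randomness notion at hand. This concept goes back to Ku\v{c}era~\cite{Kucera}.

The bases are known for two of the three classical notions. For Martin-L\"of randomness they are the $K$-trivial sets, by a theorem of Hirschfeldt, Nies and Stephan~\cite{HNS}. For Schnorr randomness they are the sets that do not compute $\emptyset'$, by a theorem of Franklin, Stephan and Yu~\cite{FSY}. For computable randomness, which lies in between, it was shown in~\cite{HNS} that every $\Delta^0_2$ set not of diagonally non-computable (DNC) degree is a base, and that no set of PA degree is. To our knowledge, an exact characterization has been missing since then. This paper gives one.

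Our method is related to the work of Bienvenu, Delle Rose and Steifer~\cite{BDS} on probabilistic gamblers. They showed that the power of such a gambler lies in the option of waiting forever on some outcomes of the coin. A gambler who takes this risk, by the fireworks technique, can beat a sequence that defeats all deterministic gamblers. A gambler who can be made total can be replaced by an average over the coin, as in Buss and Minnes~\cite{BuMi}. Our coding argument resembles the second half of this picture, and we return to the first half in Section~\ref{sec:prob}.

\subsection{Notation}
We identify subsets of $\N$ with infinite binary sequences. The first $n$ bits of $X$ form $X\uh n$, and deleting the first $p$ bits leaves $X_{\ge p}$. The empty string is $\emptystr$, and concatenation is written as juxtaposition. The uniform measure is $\mu$, and $\mu(\mathcal A\mid\sigma)$ is the conditional measure of $\mathcal A$ among the extensions of $\sigma$.

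For $b\in\{0,1\}$, the \emph{column} $\tau^{[b]}$ consists of the bits of $\tau$ in positions congruent to $b$ modulo $2$. If $|x|=|y|$, then $x\oplus_b y$ is the string with column $b$ equal to $x$ and column $1-b$ equal to $y$. For standard facts we refer to~\cite{DH,Nies}.

\subsection{Algorithmic randomness}
Let $K$ be prefix-free complexity and $K_t$ its approximation from above after $t$ steps. Put
\[
C_k=\{x : K(\rho)<|\rho|-k \text{ for some prefix $\rho$ of $x$}\},
\]
and let $\U_k$ be the set of sequences with a prefix in $C_k$. We say that $x$ is \emph{visibly in $C_k$} if the same condition holds with $K_{|x|}$ in place of $K$. This property is decidable, and if $x\in C_k$ then all sufficiently long extensions of $x$ have it. We use three standard facts.
\begin{enumerate}[(K1)]
\item $\mu(\U_k)\le 2^{-k}$. A sequence fails to be Martin-L\"of random if and only if it lies in every $\U_k$, and then so do all its tails.
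\item For every Martin-L\"of test $(\mathcal V_j)$ and every $k$, there is $j$ with $\mathcal V_j\subseteq\U_k$.
\item For every string $u$ and every $k$, there is $k'$ such that $ux\in C_k$ for all $x\in C_{k'}$.
\end{enumerate}

A \emph{martingale} is a function $d$ from strings to $[0,\infty)$ with $2d(\sigma)=d(\sigma0)+d(\sigma1)$. For a \emph{supermartingale} we only require $\ge$. The domain of a \emph{partial martingale} is closed under prefixes and contains $\sigma0$ exactly when it contains $\sigma1$, in which case the equation must hold. Such a $d$ \emph{succeeds} on $X$ if it is defined and unbounded along $X$. In sums and inequalities an undefined value counts as $0$, which turns a partial martingale into a supermartingale. To \emph{stop $d$ at $c$} is to keep its value constant from the first time it is at least $c$.

\begin{definition}
A sequence is \emph{(partial) computably random relative to $A$} if no (partial) $A$-computable martingale succeeds on it. Following~\cite{BDS}, it is \emph{a.e.\ computably random relative to $A$} if it is computably random relative to $A\oplus Y$ for almost every $Y$.
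\end{definition}

As usual, we lose nothing by assuming that computable martingales take rational values and are computed exactly. We fix an effective list $(d_e)$ of oracle machines such that, for each $A$, the $d_e^A$ are the partial $A$-computable martingales with initial capital $1$.

\subsection{Bases}
\begin{definition}
A set $A$ is a \emph{base} for one of these notions if some $Z\ge_T A$ satisfies the notion relative to $A$. We call $Z$ a \emph{witness}.
\end{definition}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every set $A$, the following are equivalent.
\begin{enumerate}[(1)]
\item $A$ is a base for computable randomness.
\item $A$ is a base for partial computable randomness.
\item Every set is computable from a sequence that is partial computably random relative to $A$.
\item Some sequence is computably random relative to $A$ but not Martin-L\"of random.
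\item No $A$-computable martingale succeeds on all sequences that are not Martin-L\"of random.
\end{enumerate}
\end{theorem}

The oracles that fail (4) are called \emph{high for computable versus Martin-L\"of randomness}. They were introduced in~\cite{FSY} and studied further by Greenberg, Miller and Nies~\cite{GMN}, and they include the sets of PA degree. The equivalence of (4) and (5) is due to Kastermans, Lempp and Miller (see~\cite{BiMi,GMN}). What is new is their equivalence with (1)--(3).

Let us point out two features of the theorem. First, it is an all-or-nothing statement. Either the Ku\v{c}era--G\'acs theorem holds in full against gamblers with oracle $A$, or these gamblers beat every sequence that computes $A$. Second, the sufficient condition of~\cite{HNS} covers countably many sets, whereas bases turn out to be the rule.

\begin{corollary}\label{cor:many}
A set is a base for partial computable randomness if it computes no Martin-L\"of random sequence, or if it is computable from a Martin-L\"of random sequence that does not compute $\emptyset'$. In particular almost every set is a base, and a Martin-L\"of random set is a base if and only if it does not compute $\emptyset'$.
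\end{corollary}

The theorem also identifies the question of whether every set not of PA degree is a base with the corresponding question of~\cite{FSY} about highness. We do not address that question here.

\section{Turing degrees that are not bases}

We begin with the easier half of Theorem~\ref{thm:main}. Everything will be expressed through the following notion.

\begin{definition}
A martingale $D$ is a \emph{cover} if there are $k\in\N$ and a rational $r$ such that $D(\emptystr)<r\le D(x)$ for all $x\in C_k$.
\end{definition}

A cover earns a fixed profit on compressible strings. A sequence that computes $A$ need not be compressible, but it becomes so if we write in front of it a long string that it computes.

\begin{lemma}\label{lem:prefix}
Suppose that $Z$ computes a sequence of strings $(x_n)$ with $|x_n|=n$. For every $k$ there is $j$ such that $x_{2p+j}Z_{\ge p}\in\U_k$ for all $p$.
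\end{lemma}

\begin{proof}
Let $x_n=\Phi^Z(n)$. Let $\mathcal V_{n,p}$ be the set of sequences $xX$ such that $|x|=n$ and $\Phi^{\rho X}(n)=x$ for some $\rho$ of length $p$. For each $X$ there are at most $2^p$ such strings $x$, so $\mu(\mathcal V_{n,p})\le2^{p-n}$. The sets $\bigcup_p\mathcal V_{2p+j,p}$ are therefore uniformly effectively open and have measure at most $2^{1-j}$. By (K2), one of them is contained in $\U_k$. Finally, $x_nZ_{\ge p}\in\mathcal V_{n,p}$ for all $n$ and $p$.
\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that $A$ computes a cover. Then $A$ computes a Martin-L\"of random sequence, and conditions (1) and (5) of Theorem~\ref{thm:main} fail.
\end{lemma}

\begin{proof}
Let $D,k,r$ be as in the definition. Adding $1$ to $D$ and $r$, we may assume that $D$ is positive. By always choosing a bit that does not increase $D$, we get $R\le_T A$ with $D(R\uh n)\le D(\emptystr)$ for all $n$. No prefix of $R$ is in $C_k$, so $R$ is Martin-L\"of random.

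Consider a gambler who plays in rounds. When a round starts at position $p$, she picks a prefix $x(p)$ of $R$. After she reads further bits $v$, her capital is its value at the start of the round multiplied by $D(x(p)v)/D(x(p))$. The round ends as soon as $D(x(p)v)\ge r$. If the map $p\mapsto x(p)$ is $A$-computable, this defines a total $A$-computable martingale. Each completed round multiplies the capital by at least $r/D(\emptystr)>1$. So the gambler succeeds on $Z$ provided that $x(p)Z_{\ge p}\in\U_k$ for every $p$.

With $x(p)=\emptystr$, this holds for every $Z$ that is not Martin-L\"of random, by (K1). Hence (5) fails. If $Z\ge_T A$, then $Z$ computes $R$, and Lemma~\ref{lem:prefix} gives $j$ such that $x(p)=R\uh(2p+j)$ works. Hence (1) fails.
\end{proof}

Covers are hard to compute, even roughly. Say that $A$ \emph{approximates} $D$ if for every $\eta>0$ there is an $A$-computable rational-valued function $f$ with $|f(x)-D(x)|\le\eta$ for all $x$. No uniformity in $\eta$ is required. The next lemma is an instance of the depth argument of Bienvenu and Porter~\cite{BP}; compare~\cite{GMN}.

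\begin{lemma}\label{lem:hard}
If $A$ approximates a cover, then $A$ has DNC degree, and every Martin-L\"of random $Y\ge_T A$ computes $\emptyset'$.
\end{lemma}

\begin{proof}
Let $D,k,r$ be as before. Choose a rational $\eta>0$ with $D(\emptystr)<r-2\eta$, and an $A$-computable $f$ within $\eta$ of $D$. The set
\[
G_m=\{x:|x|=m \text{ and } f(x)<r-\eta\}
\]
is disjoint from $C_k$. It contains every $x$ of length $m$ with $D(x)<r-2\eta$. By Markov's inequality, $|G_m|\ge\gamma2^m$ for a rational $\gamma>0$ independent of $m$. In particular $A$ computes from $m$ a string of complexity at least $m-k$, so $A$ has DNC degree~\cite{KMS}.

Now let $\Phi^Y(m)=G_m$ for all $m$. Franklin and Ng~\cite{FN} proved that a Martin-L\"of random $Y$ computes $\emptyset'$ if it lies in all the sets $\mathcal V_j\setminus\mathcal W_j$, where $\mathcal V_j$ and $\mathcal W_j$ are uniformly effectively open and $\mu(\mathcal V_j\setminus\mathcal W_j)\le2^{-j}$.

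Let $\mathcal V_j$ be the set of oracles on which $\Phi(2j)$ outputs a set of at least $\gamma2^{2j}$ strings of length $2j$. We enumerate a set $E_j$ of strings, and let $\mathcal W_j$ be the set of oracles in $\mathcal V_j$ whose output meets $E_j$. Suppose that at some stage the part of $\mathcal V_j$ enumerated so far has measure more than $2^{-j}$ outside $\mathcal W_j$. By averaging, some string belongs to the output for at least a fraction $\gamma$ of these oracles, and we put it into $E_j$. This adds at least $\gamma2^{-j}$ to $\mu(\mathcal W_j)$. Thus $|E_j|\le2^j/\gamma$, and in the end $\mu(\mathcal V_j\setminus\mathcal W_j)\le2^{-j}$.

The members of $E_j$ have length $2j$ and complexity at most $j+O(\log j)$, so they lie in $C_k$ when $j$ is large. Hence $Y\in\mathcal V_j\setminus\mathcal W_j$ for all large $j$, which suffices.
\end{proof}

\section{The main construction}

It remains to build a witness when $A$ computes no cover. We first explain how to code one bit while keeping finitely many gamblers poor. We then repeat this step, bringing in the gamblers one at a time with small weights, as in the diagonalization of~\cite[Section 3]{BDS}.

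\subsection{Coding one bit}
The decoder has no access to $A$, so the code cannot depend on the gamblers. We let the two columns of a block race each other: the bit coded is the index of the first column that is seen to be compressible.

\begin{definition}
Fix $k$. A string $\tau$ of even length is a \emph{signal for $b$} if $\tau^{[b]}$ is visibly in $C_k$. A signal for either bit is a \emph{first signal} if none of its proper prefixes is a signal for either bit. A first signal which is not a signal for $1-b$ is a \emph{codeword for $b$ of level $k$}.
\end{definition}

The codewords of level $k$ form a decidable prefix-free set of non-empty strings. Each of them determines its bit, and together they have measure at most $2^{1-k}$.

\begin{definition}
A supermartingale $S$ is \emph{permeable} if, whenever $S(\sigma)+2^{-k}<r\le1$ and $b\in\{0,1\}$, there is a codeword $\tau$ for $b$ of level $k$ with $S(\sigma\tau)<r$.
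\end{definition}

Suppose that a gambler makes a profit on every codeword for $b$. Regard column $1-b$ as her source of random bits. That column rarely produces a signal, so she is a probabilistic gambler who profits, with high probability, whenever column $b$ is compressible. If she were total, her average would be a cover. The work is in making her total.

\begin{lemma}\label{lem:bit}
Suppose that $A$ computes no cover. Let $S=\sum_i w_im_i$ be a finite sum, where the $w_i$ are positive rationals and the $m_i$ are partial $A$-computable martingales. Then $S$ is permeable.
\end{lemma}

\begin{proof}
Replacing each $m_i$ by $\tau\mapsto m_i(\sigma\tau)$, we may assume that $\sigma=\emptystr$. Let $S(\emptystr)+2^{-k}<r\le1$, and suppose for a contradiction that $S(\tau)\ge r$ for every codeword $\tau$ for $b$ of level $k$. Put
\[
L(\tau)=\mu(\U_k\mid\tau^{[1-b]})\qquad\text{and}\qquad M=S+L.
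\]
Then $L$ is a lower semicomputable martingale that never bets on column $b$, and $M$ is a supermartingale with $M(\emptystr)<r$. Moreover,
\begin{equation}\label{eq:first}
M(\tau)\ge r\quad\text{for every first signal }\tau.
\end{equation}
Indeed, either $\tau$ is a codeword for $b$, or it is a signal for $1-b$ and $L(\tau)=1$.

\medskip
\noindent\emph{Making the gambler total.}
Call $\tau$ \emph{live} if $M(\tau)<r$ and no prefix of $\tau$, including $\tau$ itself, is a signal. The empty string is live. A live string has a one-bit extension on which $M$ does not increase, and by \eqref{eq:first} this extension is live.

Choose a live string $u$ at which as few of the $m_i$ as possible are defined, and let $I$ be the set of their indices. Extending $u$ by one bit if necessary, we may assume that $|u|$ is even. If $\tau$ is a live extension of $u$, then every $m_i$ with $i\in I$ is defined at $\tau0$ and $\tau1$. Otherwise one of them would be undefined at both, and a live one-bit extension of $\tau$ would contradict the choice of $u$.

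Fix a rational $r'$ with $M(u)<r'<r$. Using $A$, we explore the extensions of $u$, starting from $u$. When we reach $\tau$, the values $m_i(\tau)$ for $i\in I$ are known, and hence so is $S(\tau)$. If $\tau$ is a signal, we \emph{halt} at $\tau$. If not, we wait for one of two events.
\begin{itemize}
\item All $m_i$ with $i\in I$ converge on $\tau0$ and $\tau1$. We then go on to both strings.
\item The approximation to $L(\tau)$ shows that $M(\tau)>r'$. We then halt at $\tau$.
\end{itemize}
One of these events occurs, because $\tau$ is live if $M(\tau)\le r'$. By \eqref{eq:first}, we have $M(\tau)>r'$ wherever we halt.

For $\tau$ extending $u$, let $\tau^*$ be the prefix of $\tau$ at which we halt if there is one, and let $\tau^*=\tau$ otherwise. Put $N(\tau)=S(\tau^*)$ and $L^*(\tau)=L(\tau^*)$. On the extensions of $u$, the function $N$ is a total $A$-computable martingale, and $L^*$ is a martingale that never bets on column $b$.

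\medskip
\noindent\emph{Averaging.}
Define
\begin{equation}\label{eq:avg}
D(x)=2^{-|x|}\sum_{|y|=|x|}N\bigl(u\,(x\oplus_b y)\bigr).
\end{equation}
This is an $A$-computable martingale with $D(\emptystr)=S(u)$. By (K3), take $k'$ such that $u^{[b]}x\in C_k$ for all $x\in C_{k'}$.

Let $x\in C_{k'}$, and let $x'$ be a sufficiently long extension of $x$. For every $y$ of length $|x'|$, the string $u(x'\oplus_b y)$ is a signal. So we halt at one of its prefixes, and $N+L^*>r'$ on it. Since $L^*$ does not bet on column $b$, its average over $y$ is $L(u)$. Therefore $D(x')>r'-L(u)$. Averaging over all $x'$ of one large length, we obtain
\[
D(x)>r'-L(u)>S(u)=D(\emptystr).
\]
The middle term does not depend on $x$, so $D$ is a cover. This is a contradiction.
\end{proof}

\subsection{Coding a whole set}
The following construction will be used four times, so we leave the choice of opponents open.

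\medskip
\noindent\textbf{The construction.} Let $B$ be the set to be coded, and let $\sigma_0=\emptystr$. At step $n$ we have a string $\sigma_n$ of length $p_n$. We choose a supermartingale $S_n$ with $S_n(\emptystr)\le1$, which may depend on $p_n$, and put
\[
W_n=\sum_{i\le n}2^{-2p_i-3}S_i .
\]
We then choose a codeword $\tau$ for $B(n)$ of level $p_n+3$ such that
\begin{equation}\label{eq:step}
W_n(\sigma_n\tau)<1-2^{-p_n-1},
\end{equation}
and set $\sigma_{n+1}=\sigma_n\tau$. We call $\tau$ a \emph{block} of the sequence $Z=\bigcup_n\sigma_n$.

\begin{lemma}\label{lem:constr}
If every $W_n$ is permeable, then a suitable $\tau$ exists at every step. The sequence $Z$ computes $B$, is not Martin-L\"of random, and satisfies
\begin{equation}\label{eq:bound}
S_n(\sigma_m)<2^{2p_n+3}\quad\text{for all }m>n.
\end{equation}
\end{lemma}

\begin{proof}
Put $W_{-1}=0$. We have $W_{n-1}(\sigma_n)\le1-2^{-p_n}$: this is clear for $n=0$, and otherwise follows from \eqref{eq:step} since $p_n>p_{n-1}$. Also $S_n(\sigma_n)\le2^{p_n}$. Hence
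\[
W_n(\sigma_n)+2^{-p_n-3}\le1-2^{-p_n}+2^{-p_n-2}<1-2^{-p_n-1},
\]
and permeability provides $\tau$. The bound \eqref{eq:bound} follows from $W_{m-1}(\sigma_m)<1$.

Given $p_n$, the oracle $Z$ finds the unique codeword of level $p_n+3$ that begins $Z_{\ge p_n}$, and so obtains $B(n)$ and $p_{n+1}$. Thus $B\le_T Z$.

Let $\mathcal E_p$ be the set of $X$ such that $X_{\ge p}$ begins with a codeword of level $p+3$. These sets are uniformly effectively open, and $\mu(\mathcal E_p)\le2^{-p-2}$. As $Z$ belongs to infinitely many of them, it is not Martin-L\"of random.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $A$ computes no cover, and let $B$ be any set. Run the construction with $S_n$ equal to $d_n^A$ stopped at $2^{3p_n+3}$. Every $W_n$ is permeable by Lemma~\ref{lem:bit}. If $d_n^A$ succeeded on $Z$, we would have $S_n(\sigma_m)\ge2^{3p_n+3}$ for large $m$, contrary to \eqref{eq:bound}. So $Z$ is partial computably random relative to $A$, computes $B$, and is not Martin-L\"of random. This gives (3) and (4). Clearly $(3)\Rightarrow(2)\Rightarrow(1)$ and $(4)\Rightarrow(5)$, so all five conditions hold.

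If $A$ does compute a cover, then (1) and (5) fail by Lemma~\ref{lem:cover}. By the same implications, all five conditions fail.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
Under either hypothesis, $A$ computes no cover, by Lemmas~\ref{lem:cover} and~\ref{lem:hard}. Almost every set is Martin-L\"of random and does not compute $\emptyset'$. Finally, a set that computes $\emptyset'$ has PA degree, so it is not a base~\cite{HNS}.
\end{proof}

\subsection{Degrees of the witnesses}
Nies, Stephan and Terwijn~\cite{NST} proved that a degree contains a computably random sequence if and only if it is high or contains a Martin-L\"of random sequence. Relativizing their theorem to $A$ only controls the degree of $Z\oplus A$. For a base, we can control the degree of $Z$ itself.

\begin{theorem}\label{thm:degrees}
Let $A$ be a base for computable randomness which is not $K$-trivial, and let $B\ge_T A$. The degree of $B$ contains a sequence that is computably random relative to $A$ if and only if $A''\le_T B'$.
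\end{theorem}

\begin{proof}
Let $Z\equiv_T B$ be computably random relative to $A$. Since $A$ is not $K$-trivial, $Z$ is not Martin-L\"of random relative to $A$~\cite{HNS}. By~\cite{NST} relativized to $A$, we get $A''\le_T(Z\oplus A)'\equiv_T B'$.

Conversely, let $A''\le_T B'$. By Martin's domination theorem (see~\cite{DH}), $B$ computes a function $F$ that dominates every $A$-computable function. Call $\langle e,j\rangle$ \emph{punctual} if, for every $\ell$, the machine $d_e^A$ converges on all strings of length at most $\ell$ within $F(\ell)+j$ steps. Then $d_e^A$ is total if and only if $\langle e,j\rangle$ is punctual for some $j$.

Run the construction for $B$ as follows. If $n=\langle e,j\rangle$ is punctual, let $S_n$ be $d_e^A$ stopped at $2^{3p_n+3}$. Otherwise let $S_n=0$. By Lemma~\ref{lem:bit} every $W_n$ is permeable, and by \eqref{eq:bound} the sequence $Z$ is computably random relative to $A$.

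Failure of punctuality is c.e.\ in $B$, so $B$ can approximate the values of $S_n$ from above, uniformly in $n$ and $p_n$. Thus \eqref{eq:step} is a $B$-c.e.\ condition, and at each step we may take the first $\tau$ found to satisfy it. Then $Z\le_T B$, and $B\le_T Z$ by Lemma~\ref{lem:constr}.
\end{proof}

\section{Probabilistic gamblers}\label{sec:prob}

So far the random bits were only a device in the proof. We now give the gamblers a coin of their own, and allow them to be partial on some of its outcomes.

\subsection{Beating the witness}
A set is \emph{a.e.\ dominating} if it computes a function which, for almost every $Y$, dominates all $Y$-computable functions. The main theorem of~\cite{BDS} says that partial computable randomness does not imply a.e.\ computable randomness. Its proof prolongs each phase of a diagonalization until most runs of a fireworks gambler have made a profit. Applied to our construction, this idea tells us exactly which oracles let deterministic gamblers catch up with probabilistic ones.

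\begin{theorem}\label{thm:advice}
For every set $A$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every sequence computably random relative to $A$ is a.e.\ computably random (without oracle).
\item Every sequence partial computably random relative to $A$ is a.e.\ computably random (without oracle).
\item $A$ is a.e.\ dominating, or $A$ is not a base for computable randomness.
\end{enumerate}
\end{theorem}

\begin{proof}
The averaging argument of~\cite[Section 2]{BDS} computes, from an a.e.\ dominating set, a martingale that succeeds on every sequence which is not a.e.\ computably random. If $A$ is not a base, then computable randomness relative to $A$ implies Martin-L\"of randomness by Theorem~\ref{thm:main}, and the latter implies a.e.\ computable randomness by van Lambalgen's theorem. So $(iii)\Rightarrow(i)$, and $(i)\Rightarrow(ii)$ is clear.

Now let $A$ be a base which is not a.e.\ dominating. By the equivalence of the uniform and non-uniform forms of a.e.\ domination~\cite{KHMS}, there are a functional $\Gamma$ and a set $\mathcal G$ of positive measure such that, for $Y\in\mathcal G$, the function $\Gamma^Y$ is total and is dominated by no $A$-computable function. (For $A=\emptyset$ this is Martin's theorem, the prototype of a fireworks argument.) We may assume that $\Gamma^Y$ is non-decreasing. Call a block of $Z$ \emph{early for $Y$} if it starts at a position $p$ and has length at most $\Gamma^Y(p)$.

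We run the construction with $B=A$, in phases. Phase $e$ opens with one step at which $S_n$ is $d_e^A$ stopped at $2^{3p_n+3}$. It continues with finitely many \emph{idle} steps, at which $S_n=0$.

We first use idle steps to make as many as possible of the martingales in $W_n$ undefined. After that, the remaining ones are defined at every codeword that an idle step may choose. So $A$ can find such codewords by search, and there is an infinite $A$-computable continuation by idle steps. Let $q_0<q_1<\cdots$ be the starting positions of its blocks, and put $g(p)=q_{i+2}$ for $q_i\le p<q_{i+1}$. For $Y\in\mathcal G$ there is $p\ge q_0$ with $\Gamma^Y(p)>g(p)$. For the corresponding $i$ we get $\Gamma^Y(q_{i+1})>q_{i+2}$, so some block of the continuation is early for $Y$. We follow the continuation until an early block has occurred for all $Y\in\mathcal G$ outside a set of measure at most $2^{-e}$, and then end the phase.

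As before, $Z$ is partial computably random relative to $A$. By the Borel--Cantelli lemma, for almost every $Y\in\mathcal G$ infinitely many blocks are early for $Y$. Fix such a $Y$. Let $\mathcal E^Y_p$ be the set of $X$ such that $X_{\ge p}$ begins with a codeword of level $p+3$ and length at most $\Gamma^Y(p)$. These clopen sets are uniformly $Y$-computable and have measure at most $2^{-p-2}$. Hence $\sigma\mapsto\sum_p\mu(\mathcal E_p^Y\mid\sigma)$ is a $Y$-computable real-valued martingale. It succeeds on $Z$, because $Z$ lies in infinitely many of the $\mathcal E^Y_p$. So (ii) fails.
\end{proof}

\subsection{Bases for a.e.\ computable randomness}
A more careful choice of blocks can defeat probabilistic gamblers too.

\begin{theorem}\label{thm:ae}
A set $A$ is a base for a.e.\ computable randomness if and only if some sequence is a.e.\ computably random relative to $A$ but not Martin-L\"of random. These conditions hold if $A$ is not of DNC degree, and also if $A$ is computable from a Martin-L\"of random sequence that does not compute $\emptyset'$.
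\end{theorem}

Call $D$ an \emph{$A$-average} if $D(\sigma)=\int_{\mathcal T}d^Y(\sigma)\,d\mu(Y)$, where $\mathcal T$ is a Borel set and a single machine with oracle $A\oplus Y$ computes, for every $Y\in\mathcal T$, a total martingale $d^Y$ bounded by a constant $c$ independent of $Y$. An $A$-average is a martingale. Positive rational combinations of $A$-averages are $A$-averages, since the first bits of $Y$ can select a term.

\begin{lemma}\label{lem:approx}
$A$ approximates every $A$-average.
\end{lemma}

\begin{proof}
Given a rational $\delta>0$, fix a clopen set $\mathcal Q$ with $\mu(\mathcal Q\mathbin{\triangle}\mathcal T)<\delta$. On input $\sigma$, search for a clopen $\mathcal Q_\sigma\subseteq\mathcal Q$ with $\mu(\mathcal Q\setminus\mathcal Q_\sigma)<\delta$, on which the machine converges to values in $[0,c]$. The search ends because $\mu(\mathcal Q\setminus\mathcal T)<\delta$. The integral of these values over $\mathcal Q_\sigma$ is within $2c\delta$ of $D(\sigma)$.
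\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
We show that both conditions hold if no $A$-average is a cover, and that both fail otherwise. The last sentence of the theorem then follows from Lemmas~\ref{lem:hard} and~\ref{lem:approx}.

\medskip
Suppose that no $A$-average is a cover. We claim that every $A$-average $S$ is permeable. If not, there are $\sigma,k,r,b$ with $S(\sigma)+2^{-k}<r\le1$ and $S(\sigma\tau)\ge r$ for all codewords $\tau$ for $b$ of level $k$. Let $N$ be the martingale $\tau\mapsto S(\sigma\tau)$, kept constant from the first signal on. Define $D$ by \eqref{eq:avg} with $u=\emptystr$. These operations can be carried out separately for each $Y$, so $D$ is an $A$-average.

Let $x\in C_k$, and let $x'$ be a sufficiently long extension of $x$. For every $y\notin C_k$ of length $|x'|$, the string $x'\oplus_b y$ begins with a codeword for $b$. Hence $D(x')\ge r(1-2^{-k})$. It follows that
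\[
D(x)\ge r-2^{-k}>S(\sigma)=D(\emptystr),
\]
so $D$ is a cover. This proves the claim.

Let $\mathcal T_e$ be the set of $Y$ such that $d_e^{A\oplus Y}$ is total. Run the construction with $B=A$. At step $n=\langle e,j\rangle$, let $S_n$ be the integral over $\mathcal T_e$ of $d_e^{A\oplus Y}$ stopped at $2^{3p_n+3}$. By \eqref{eq:bound} and Markov's inequality, the set of $Y\in\mathcal T_e$ for which $d_e^{A\oplus Y}$ ever reaches $2^{3p_n+3}$ along $Z$ has measure at most $2^{-p_n}$. Letting $j$ tend to infinity, we see that the set of $Y\in\mathcal T_e$ for which it succeeds on $Z$ is null. So $Z$ is a.e.\ computably random relative to $A$. It also computes $A$ and is not Martin-L\"of random.

\medskip
Now suppose that $D=\int_{\mathcal T}d^Yd\mu$ is a cover, with constants $c,k,r$. Take a rational $a$ with $D(\emptystr)\le a<r$, put $\eta=(r-a)/5$, and let $f$ be $A$-computable and within $\eta$ of $D$. Let $x_n$ be the first string of length $n$ with $f(x_n)\le a+\eta$. It exists, and $D(x_n)\le a+2\eta$.

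Let $Z$ be a sequence that computes $A$ or is not Martin-L\"of random. In the first case put $x(p)=x_{2p+j}$, with $j$ given by Lemma~\ref{lem:prefix}. In the second case put $x(p)=\emptystr$. In both cases, $x(p)Z_{\ge p}\in\U_k$ and $D(x(p))\le a+2\eta$ for all $p$.

Fix a positive rational $\lambda<\min(1/(2c),\eta/c^2)$. A gambler with oracle $A\oplus Y$ plays in rounds. In a round starting at position $p$, after she reads $v$, her capital is its value at the start of the round multiplied by
\[
1+\lambda\bigl(d^Y(x(p)v)-d^Y(x(p))\bigr).
\]
The round ends at the first non-empty $v$ with $f(x(p)v)\ge r-\eta$. For $Y\in\mathcal T$ this defines a total martingale, and the rounds do not depend on $Y$.

Along $Z$ every round ends, and at its end $D(x(p)v)-D(x(p))\ge\eta$. Since $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, the integral over $\mathcal T$ of the logarithm of the factor gained in a round is at least $\lambda\eta-\lambda^2c^2>0$. Let $h_m(Y)$ be the logarithm of the capital after $m$ rounds, divided by $m$. The functions $h_m$ are uniformly bounded, so Fatou's lemma gives
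\[
\int_{\mathcal T}\limsup_m h_m\,d\mu\ \ge\ \lambda\eta-\lambda^2c^2>0 .
\]
The gambler therefore succeeds on $Z$ for a set of $Y$ of positive measure, and $Z$ is not a.e.\ computably random relative to $A$.
\end{proof}

We do not know whether every base for computable randomness is a base for a.e.\ computable randomness.

\end{document}
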